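\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\BDiff}{\mathrm{BDiff}}
\newcommand{\BdDiff}{\mathrm{BDiff}^{\delta}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\hcoker}{/\!\!/}

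\title{Algebraic independence of invariants of foliated sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nariman proved that the monomials in the Euler class $e$ and the Pontryagin classes $p_1,\dots,p_{n-1}$ are non-trivial for flat $\bS^{2n-1}$-bundles, and asked whether they are linearly independent. Prigge proved this for $\bS^3$. We show that for every $2n-1\geq 5$ the Euler class and all the Pontryagin classes $p_1,p_2,\dots$ are algebraically independent in $H^*(\BdDiff_+(\bS^{2n-1});\bQ)$. We detect them by explicit circle actions on the standard sphere. We also show that a rational characteristic class of smooth $\bS^{2n-1}$-bundles which vanishes on all flat bundles is annihilated by a power of $e$.
\end{abstract}

\maketitle

\section{Introduction}

An oriented smooth $\bS^d$-bundle is \emph{flat}, or \emph{foliated}, if its structure group reduces to $\Diff_+(\bS^d)$ with the discrete topology. Forgetting the reduction gives a map of classifying spaces
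\[
\eta\colon \BdDiff_+(\bS^d)\to\BDiff_+(\bS^d).
\]
For $d=2n-1$, the fiberwise open cone of a sphere bundle is an oriented topological $\bR^{2n}$-bundle. It provides an Euler class $e$ and rational Pontryagin classes $p_i$ for all $i\geq1$. We use the same names for their pullbacks along $\eta$. Weiss (\cite{Wei21}) discovered that for topological $\bR^{2n}$-bundles the familiar relations $p_n=e^2$ and $p_i=0$ for $i>n$ can fail.

Morita (\cite{Mor84}) proved that no power of $e$ vanishes rationally on flat circle bundles, and Haefliger (\cite[page 154]{Hae78}) raised the corresponding question for higher odd-dimensional spheres. Nariman (\cite{Nar23}) answered it by proving that each monomial in $e,p_1,\dots,p_{n-1}$ is non-zero in $H^*(\BdDiff_+(\bS^{2n-1});\bQ)$. He left the following problem open.

\begin{quest}[Nariman]
Are $e,p_1,\dots,p_{n-1}$ algebraically independent in the rational cohomology of $\BdDiff_+(\bS^{2n-1})$?
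\end{quest}

Prigge (\cite{Pri24}) gave a positive answer for $\bS^3$. Our main theorem gives a positive answer in all the remaining dimensions, and it does so without any bound on the index of the Pontryagin classes.

\begin{thm}\label{main}
For every $2n-1\geq5$, the map
\[
\bQ[e,p_1,p_2,p_3,\dots]\to H^*(\BdDiff_+(\bS^{2n-1});\bQ)
\]
is injective.
\end{thm}

\begin{rem}\label{low}
The range of dimensions is optimal. For $n=1,2$ we have $\Diff_+(\bS^{2n-1})\simeq\SO(2n)$ (see \cite{Hat83} for $n=2$). By the theorems of Morita and Prigge, which our argument recovers, the kernel is then generated by $p_n-e^2$ and the $p_i$ with $i>n$. So the relations among these classes are now known for every odd-dimensional sphere.
\end{rem}

\begin{rem}
The proof applies equally to the identity component $\Diff_0(\bS^{2n-1})$. The theorem has no volume-preserving analogue, since Maruyama (\cite[Theorem 1.5]{Mar26}) showed that the Pontryagin classes vanish in that case.
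\end{rem}

\subsection*{Detecting the classes by circle actions}
Galatius and Randal-Williams (\cite{GRW23}) used free actions of cyclic groups to show that $\bQ[e,p_1,p_2,\dots]$ injects into $H^*(\BdDiff_+(\bS^{2n-1});\bZ)\otimes\bQ$ for $2n-1\geq5$. As pointed out in \cite{Nar23}, this does not decide whether any of these classes survives with rational coefficients. For instance, the powers of $e$ are non-zero in $H^*(\B\SO(2)^\delta;\bZ)\otimes\bQ$ and zero in $H^*(\B\SO(2)^\delta;\bQ)$. Using Kupers' finiteness theorem (\cite{Kup19}), they also obtained an injection into $H^*(\BDiff_+(\bS^{2n-1});\bQ)$ for $2n-1\geq9$. We replace cyclic groups by the circle.

\begin{thm}\label{circle}
Let $2n-1\geq5$ and let $\Xi\in\bQ[e,p_1,p_2,\dots]$ be non-zero. There is a smooth circle action without fixed points on the standard sphere $\bS^{2n-1}$ such that $\Xi$ is non-zero in $H^*(\B S^1;\bQ)$ for the associated sphere bundle.
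\end{thm}

This reproves the rational theorem of \cite{GRW23} without a finiteness theorem, and extends it to $\bS^5$ and $\bS^7$. The actions live on links of Brieskorn--Hamm complete intersections. These are classical sources of homotopy spheres and of circle actions on $\bS^5$ (see \cite{Ham72,Kol06}). As in \cite{GRW23}, the Pontryagin classes are computed from the family signature theorem and localization. The new steps are a recursion for these classes and a proof that its solutions satisfy no polynomial relation.

\subsection*{Flat structures up to rational bordism}
Nariman showed that the bundles associated to a free torus action, or to the action of a connected Lie group on itself, are cobordant to flat ones. If one allows multiples of a bundle, there is an exact criterion for all compact connected groups.

\begin{thm}\label{criterion}
Let a compact connected Lie group $G$ with maximal torus $T$ act smoothly and non-trivially on a closed connected oriented manifold $M$. The following are equivalent.
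\begin{enumerate}[(i)]
\item The torus $T$ has no fixed point in $M$.
\item Every class in $\Omega^{\SO}_*(\B G)$ has a positive multiple represented by a principal $G$-bundle whose associated $M$-bundle admits a flat structure.
\end{enumerate}
\end{thm}

The holonomy in (ii) lies in $\Diff_+(M)$ and need not lie in $G$. Testing a class of $\B T$ on infinitely many circles, and changing the space of bundle maps by a rational equivalence, are both ideas that appear in Prigge's proof for $\bS^3$.

\subsection*{Other characteristic classes}
In high dimensions $\BDiff_+(\bS^{2n-1})$ may have many more classes than $e$ and the $p_i$. The next theorem applies to all of them.

\begin{thm}\label{torsion}
For all $n\geq1$ and $D\geq0$ there is an integer $N$ such that $e^Ny=0$ for every $y\in H^D(\BDiff_+(\bS^{2n-1});\bQ)$ with $\eta^*y=0$.
\end{thm}

\begin{rem}
We do not know whether $\eta^*$ is injective for $2n-1\geq5$. There is a potential obstruction. If $ey=0$, then by the Gysin sequence $y$ is a fiber integral over the universal sphere bundle. By \cite[Lemma 4.1]{Nar23} and Bott's vanishing theorem, $\eta^*(Py)=0$ for each Pontryagin monomial $P$ of degree greater than $4n-2$. We do not know whether $Py$ can be non-zero. We also make no progress on even-dimensional spheres, where $P$ itself vanishes on flat bundles in high degrees (\cite{Nar23}).
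\end{rem}

\section{A rational form of Mather--Thurston's theorem}

From now on, homology and cohomology have rational coefficients unless we say otherwise. Let $M$ be a closed oriented $d$-manifold. Let $\nu\colon\mathrm{BS}\Gamma_d\to\B\SO(d)$ classify the normal bundle of the universal smooth transversely oriented Haefliger structure of codimension $d$. By a theorem of Mather and Thurston (\cite{Thu74}), its homotopy fiber $\overline{\B\Gamma}_d$ is $(d+1)$-connected.

Let $\pi\colon E\to X$ be an oriented smooth $M$-bundle with vertical tangent bundle $T_\pi E$. Write $X^\flat\to X$ for the homotopy pullback of $\eta\colon\BdDiff_+(M)\to\BDiff_+(M)$ along the classifying map. For a fibration $\theta$ over $\B\SO(d)$, write $X^\theta\to X$ for the fibration whose fiber over $x$ is the space of bundle maps $TE_x\to\theta^*\gamma_d$, where $\gamma_d$ is the universal vector bundle. A section of $X^\theta\to X$ amounts to a lift along $\theta$ of the map classifying $T_\pi E$.

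\begin{thm}[Equivariant Mather--Thurston, {\cite{Nar17}, \cite[Section 2]{Nar23}}]\label{MT}
For the universal bundle over $X=\BDiff_+(M)$, the map $\eta$ factors through an acyclic map $\BdDiff_+(M)\to X^\nu$.
\end{thm}

Acyclic maps are stable under homotopy pullback. So for any $X$ we get a homology isomorphism $X^\flat\to X^\nu$ over $X$.

Now let $\theta\colon Y\to\B\SO(d)$ be the fiberwise rationalization of $\nu$. Since $Y$ is simply connected, $\theta$ has a Moore--Postnikov tower of principal fibrations
\[
\cdots\to Y_j\to Y_{j-1}\to\cdots\to Y_{d+1}=\B\SO(d).
\]
Its $k$-invariants are classes $\kappa_j\in H^{j+1}(Y_{j-1};A_j)$ for $j\geq d+2$, where $A_j=\pi_j(\overline{\B\Gamma}_d)\otimes\bQ$.

\begin{lem}\label{lift}
If $T_\pi E$ lifts to $Y$, then $H_*(X^\flat)\to H_*(X)$ is surjective.
\end{lem}

\begin{proof}
On fibers, $X^\nu\to X^\theta$ is a map between spaces of sections over $M$. Build $M$ one cell at a time. When an $i$-cell is attached, restriction of sections is a fibration with fiber $\Omega^i\overline{\B\Gamma}_d$ for $\nu$, and with fiber the rationalization of this space for $\theta$. These fibers are simply connected because $i\leq d$. By induction and the five lemma, both section spaces are simply connected and the map between them is a rational equivalence. So $X^\nu\to X^\theta$ is a rational homology isomorphism, by the Serre spectral sequence. The lift gives a section of $X^\theta\to X$, and Theorem \ref{MT} finishes the proof.
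\end{proof}

\section{Making a multiple of a bundle flat up to bordism}

Here we prove Theorems \ref{criterion} and \ref{torsion}, and we deduce Theorem \ref{main} from Theorem \ref{circle}.

\begin{prop}\label{almostfree}
If $S^1$ acts smoothly on $M$ without fixed points, then the map $H^*(\B S^1)\to H^*((\B S^1)^\flat)$ is injective.
\end{prop}

\begin{proof}
The total space of the bundle is $E=M\hcoker S^1$. All stabilizers are finite, so $E$ has the rational homology of the $(d-1)$-dimensional orbifold $M/S^1$. Hence $H^{j+1}(E;A_j)=0$ for all $j\geq d+2$, and there is no obstruction to lifting $T_\pi E$ to $Y$. Apply Lemma \ref{lift} and dualize.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{circle}]
For $\Xi\neq0$, choose an action as in Theorem \ref{circle}. By Proposition \ref{almostfree}, $\Xi$ is non-zero on $(\B S^1)^\flat$. This class is the pullback of $\eta^*\Xi$, so $\eta^*\Xi\neq0$.
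\end{proof}

The map from $(\B S^1)^\flat$ factors through $\BdDiff_0(\bS^{2n-1})$, which gives the statement for the identity component. For every $n$, the same argument applied to linear actions with non-zero weights shows that $\bQ[e,p_1,\dots,p_{n-1}]$ injects. This recovers the cases in Remark \ref{low}.

\begin{proof}[Proof of Theorem \ref{criterion}]
Assume (i). The action of $T$ has finitely many stabilizers, and their Lie algebras are proper subspaces of the Lie algebra $\mathfrak t$ of $T$. A homomorphism $S^1\to T$ whose derivative avoids these subspaces gives an action without fixed points. Such derivatives are Zariski dense in $\mathfrak t$, and $H^*(\B G)\subset H^*(\B T)$ consists of polynomial functions on $\mathfrak t$. So each non-zero class in $H^*(\B G)$ is non-zero on one of these circles. By Proposition \ref{almostfree}, $H^*(\B G)\to H^*((\B G)^\flat)$ is injective. The natural isomorphism $\Omega^{\SO}_*(-)\otimes\bQ\cong H_*(-)\otimes\Omega^{\SO}_*$ now shows that $(\B G)^\flat\to\B G$ is surjective on rational bordism, which is (ii).

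Conversely, suppose that $T$ fixes $x\in M$. The conjugates of $T$ cover $G$ and $M$ is connected, so $T$ acts non-trivially on $T_xM$. The first Pontryagin class $q\in H^4(\B T)$ of this representation is the sum of the squares of its weights, so $q\neq0$. The product $Q$ of the Weyl translates of $q^d$ is a non-zero class in $H^*(\B G)$.

Let $X\to\B G$ be a map from a closed manifold whose $M$-bundle is flat, and let $X'\to X$ be the associated $G/T$-bundle. Over $X'$ the point $x$ gives a section, along which the vertical tangent bundle has first Pontryagin class $q$. Bott's theorem (\cite{Bot70}) says that the Pontryagin ring of the normal bundle of a codimension $d$ foliation vanishes above degree $2d$. Thus $q^d=0$ on $X'$. Since $H^*(X)\to H^*(X')$ is injective, $Q=0$ on $X$. But $Q$ evaluates non-trivially on some class in $\Omega_*^{\SO}(\B G)$, so (ii) fails.
\end{proof}

For Theorem \ref{torsion} we kill the $k$-invariants one at a time. The algebra $C'$ below is an instance of Haefliger's model for a space of sections (\cite{Hae78,Hae82}).

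\begin{lem}\label{kill}
Let $E\to X$ be an oriented $\bS^d$-bundle over a finite complex, with $d=2n-1$. Let $\kappa\in H^{j+1}(E;A)$, where $j\geq d+2$ and $A$ is a rational vector space. There is a map $f\colon X'\to X$ such that $\kappa$ vanishes on $f^*E$ and, for every $D$,
\[
e^D\cap H_{(2n+1)D}(X)\subset f_*H_D(X').
\]
\end{lem}

\begin{proof}
We may assume that $X$ is connected and, as $E$ is compact, that $A=\bQ^r$. Choose a Sullivan model $C$ of $X$ which is free as a graded commutative algebra and has a cocycle representing $e$ among its generators. Then $C\subset C[e^{-1}]$. A model of $E$ is $C\otimes\Lambda(\sigma)$ with $d\sigma=e$. Represent the components of $\kappa$ by cocycles $b_i+\sigma a_i$, so that $da_i=0$ and $db_i=-ea_i$. Define
\[
C'=C\otimes\Lambda(w_1,\dots,w_r,v_1,\dots,v_r),\qquad dw_i=a_i,\quad dv_i=b_i+ew_i,
\]
where $|w_i|=j-d\geq2$ and $|v_i|=j$. By the Hirsch lemma (\cite[Chapter 20]{Hal83}), $C\to C'$ models a composite $f\colon X'\to X$ of two principal fibrations, with fibers $K(\bQ^r,j-d)$ and $K(\bQ^r,j)$. The class $\kappa$ vanishes on $f^*E$ because $b_i+\sigma a_i=d(v_i-\sigma w_i)$.

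There is a map of differential graded $C$-algebras
\[
\rho\colon C'\to C[e^{-1}],\qquad \rho(w_i)=-b_i/e,\quad\rho(v_i)=0.
\]
Suppose that a cocycle $y\in C$ of degree $D$ equals $dz$ with $z\in C'$. Each monomial of $z$ has at most $D$ factors $w_i$. Hence $e^D\rho(z)$ lies in $C$, and $e^Dy=d(e^D\rho(z))$. So $e^D$ annihilates the kernel of $f^*$ on $H^D(X)$. The image of $f_*$ in $H_D(X)$ is the annihilator of this kernel, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torsion}]
Put $B=\BDiff_+(\bS^{d})$ with $d=2n-1$. Let $D_i=(2n+1)^{D-i}D$ for $0\leq i\leq D$, and let $N_i=(D_0-D_i)/2n$. Fix $a\in H_{D_0}(B)$. We construct inductively a map $X_i\to B$ from a finite complex, a lift of its vertical tangent bundle to $Y_{d+1+i}$, and a class $a_i\in H_{D_i}(X_i)$ mapping to $e^{N_i}\cap a$.

For $i=0$, take a finite complex carrying $a$. Given the data for $i$, apply Lemma \ref{kill} to the pullback of $\kappa_{d+2+i}$. Over $X'$ the vertical tangent bundle lifts to the next stage, and $e^{D_{i+1}}\cap a_i$ lifts to $H_{D_{i+1}}(X')$. Let $X_{i+1}\to X'$ be a finite complex carrying this lift.

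The last class $a_D$ has degree $D$, so we may replace $X_D$ by its $D$-skeleton. The total space then has dimension at most $D+d$, and the remaining obstructions to a lift to $Y$ vanish. By Lemma \ref{lift}, $e^N\cap a$ lies in the image of $\eta_*$ for $N=N_D$. If $y\in H^D(B)$ satisfies $\eta^*y=0$, it follows that $\langle e^Ny,a\rangle=0$ for all $a$. Hence $e^Ny=0$.
\end{proof}

\section{Circle actions on spheres and their Pontryagin classes}

Write $H^*(\B S^1)=\bQ[u]$. Let $\cL=1+\cL_1+\cL_2+\cdots$ be the Hirzebruch class, normalized so that $\cL=wu\coth(wu)$ on the representation $\bC_w$ of weight $w$. The $\cL_i$ and the $p_i$ generate the same polynomial ring.

Let $W$ be a compact oriented smooth $S^1$-manifold of dimension $2n$ with finitely many fixed points, none on the boundary. Define
\[
\lambda(W)=\sum_{x\in W^{S^1}}\ \prod_{i=1}^n\coth(w_{x,i}u)\ \in\bQ((u)),
\]
where $T_xW\cong\bigoplus_i\bC_{w_{x,i}}$ as oriented representations. We set $\sign(W)=0$ if $n$ is odd. The next lemma is the circle version of a computation in \cite[Section 4.1]{GRW23}. Its right-hand side is a form of the Atiyah--Singer invariant of the action on the boundary (\cite[Section 7]{AS68}).

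\begin{lem}\label{rho}
If $\partial W$ is diffeomorphic to $\bS^{2n-1}$, then the sphere bundle $\partial W\hcoker S^1\to\B S^1$ has $e\neq0$ and
\[
\cL/e=\lambda(W)-\sign(W).
\]
\end{lem}

\begin{proof}
The action on $\partial W$ has no fixed points, so $\partial W\hcoker S^1$ has finite-dimensional rational cohomology. The Gysin sequence gives $e\neq0$.

Attach the cone on $\partial W$ to $W$ to get a closed topological $S^1$-manifold $\widehat W$, and consider the bundle $\pi\colon\widehat W\hcoker S^1\to\B S^1$. The family signature theorem for topological bundles (\cite{RW24}) expresses $\pi_!\cL(T_\pi)$ through the local system of middle cohomology groups of the fibers. This system is trivial here, so $\pi_!\cL(T_\pi)=\sign(\widehat W)=\sign(W)$.

By the localization theorem (\cite[Theorem 3.1.6]{AP93}) and the Thom isomorphism, $\pi_!\cL(T_\pi)$ is also the sum, over the fixed points, of the Hirzebruch class of the vertical tangent bundle divided by its Euler class. The fixed points in $W$ contribute $\lambda(W)$. At the cone point the vertical tangent bundle is the fiberwise cone of our sphere bundle with the opposite orientation, so this point contributes $-\cL/e$.
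\end{proof}

We now construct the actions. Let $V$ be a Hermitian vector space of complex dimension $n\geq1$ with unit sphere $S(V)$. Let $\ell_1,\dots,\ell_k$ be complex linear forms on $V$ in \emph{general position}, meaning that any $n$ or fewer are linearly independent. For a tuple $\bfm=(m_1,\dots,m_k)$ of positive integers with product $\mu$, put
\[
\Sigma=\{(y,z)\in S(V)\times\bC^k\ :\ z_j^{m_j}=\ell_j(y)\text{ for all }j\},
\qquad g\cdot(y,z)=\big(g^\mu y,(g^{\mu/m_j}z_j)_j\big).
\]
The forms that vanish at a point $y\in S(V)$ are fewer than $n$, so they are independent, and they remain jointly surjective on $T_yS(V)$. In the other equations $z_j\neq0$. Therefore $\Sigma$ is a closed smooth manifold of dimension $2n-1$. We orient it as a branched cover of $S(V)$. The circle acts without fixed points.

Fix an integer $n_0\geq3$, and consider only $n\leq n_0$. Let $c=2\prod_{i=3}^{n_0}|\Theta_{2i-1}|$, where $\Theta_q$ is the finite group of homotopy $q$-spheres (\cite{KM63}). Call $\bfm$ \emph{admissible} if
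\[
m_j\equiv1\pmod{c\,m_1\cdots m_{j-1}}\qquad\text{for all }j.
\]
Define Laurent series $\lambda_n(\bfm;u)$ by $\lambda_0(\bfm;u)=1$, by $\lambda_n(\varnothing;u)=\coth^nu$, and for $n\geq1$ by
\begin{equation}\label{rec}
\lambda_n(\bfm,m;u)=\lambda_n(\bfm;u)+\coth(\mu u)\big(\lambda_{n-1}(\bfm;mu)-\lambda_{n-1}(\bfm;u)\big).
\end{equation}
Here $\mu$ is the product of the entries of $\bfm$, not including $m$.

\begin{prop}\label{spheres}
Let $\bfm$ be admissible and $1\leq n\leq n_0$.
\begin{enumerate}[(a)]
\item $\Sigma$ is an integral homology sphere. For $n\geq3$ it is diffeomorphic to $\bS^{2n-1}$.
\item $\Sigma$ is the oriented boundary of a compact smooth $S^1$-manifold $W$ with finitely many fixed points and $\lambda(W)=\lambda_n(\bfm;u)$. For $n\geq3$ we can take $\sign(W)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $k$, for all $n$ and all systems of forms at once. For $k=0$, take $W$ to be the unit disc of $V$. Now let $\Sigma'$ be obtained by adding a form $\ell_{k+1}$ with exponent $m=1+x\mu$, where $c$ divides $x$.

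\smallskip
\emph{Step 1: $\Sigma'$ is obtained by cutting and regluing $\Sigma$.}
The function $h(y,z)=\ell_{k+1}(y)$ on $\Sigma$ satisfies $h(gq)=g^\mu h(q)$. By general position, $0$ is a regular value of $h$. Its zero set $K$ is the manifold given by the same tuple $\bfm$ and the restricted forms on $\ker\ell_{k+1}$, which are again in general position. For $n=1$ it is empty.

For small $\delta>0$, an invariant connection identifies $\{|h|\leq\delta\}$ equivariantly with $K\times\bD^2$. Here the disc coordinate is $h/\delta$ and has weight $\mu$. Put $\Sigma_0=\{|h|\geq\delta\}$. For an $S^1$-space $Z$, let $Z^{(m)}$ denote $Z$ with $g$ acting as $g^m$. Since $m=1+x\mu$, the diffeomorphism
\[
\phi\colon K^{(m)}\times\partial\bD^2\to K\times\partial\bD^2,\qquad \phi(v,\omega)=(\omega^{-x}v,\omega),
\]
is equivariant. We claim that, as oriented $S^1$-manifolds,
\begin{equation}\label{twist}
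\Sigma'\cong\Sigma_0\cup_\phi\big(K^{(m)}\times\bD^2\big).
\end{equation}

Indeed, $\Sigma'=\{(q,\zeta)\in\Sigma\times\bC:\zeta^m=h(q)\}$ with the action $g(q,\zeta)=(g^mq,g^\mu\zeta)$. The part where $|h|\leq\delta$ is $K^{(m)}\times\bD^2$, with a positive multiple of $\zeta$ as the disc coordinate. On the part where $|h|\geq\delta$, put $\omega=\zeta/|\zeta|$ and $\Psi(q,\zeta)=\omega^{-x}q$. This map is equivariant, and
\[
h(\Psi(q,\zeta))=\omega^{-x\mu}\zeta^m=|\zeta|^m\omega.
\]
So $\zeta$, and then $q$, can be recovered smoothly from $\Psi(q,\zeta)$, and $\Psi$ is a diffeomorphism onto $\Sigma_0$. It carries each level set of $\omega$ to the corresponding level set of $h/|h|$ by a single element of $S^1$, so it preserves orientation. On the boundary it equals $\phi$. This proves \eqref{twist}.

For $n=1$ we get $\Sigma'\cong\Sigma$, and \eqref{rec} does not change $\lambda_1$, so we are done. Assume from now on that $n\geq2$.

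\smallskip
\emph{Step 2: integral homology.}
By induction, $\Sigma$ and $K$ are homology spheres. By Alexander duality, $\Sigma_0$ has the homology of a circle. The map $h/|h|\colon\Sigma_0\to S^1$ has degree one on a meridian, so it is a homology isomorphism. As $\phi$ preserves $\omega$, the Mayer--Vietoris map
\[
H_i(K\times S^1;\bZ)\to H_i(\Sigma_0;\bZ)\oplus H_i(K\times\bD^2;\bZ)\cong H_i(S^1;\bZ)\oplus H_i(K;\bZ)
\]
for \eqref{twist} is induced by the two projections. It is bijective for $0<i<2n-2$, and its target vanishes for $i=2n-2$. Hence $\Sigma'$ is a homology sphere.

\smallskip
\emph{Step 3: the diffeomorphism type.}
Suppose that $n=3$. Let $U\subset\Sigma'$ be the set where no $\ell_j$ vanishes. It is the complement of finitely many submanifolds of codimension two, so it is connected and $\pi_1U\to\pi_1\Sigma'$ is onto. Also $U$ is a covering space of $S(V)\setminus\bigcup_j\ker\ell_j$. The latter is the product of a circle with the complement of $k+1$ lines in general position in $\bC P^2$. Such a complement has abelian fundamental group by Zariski's theorem (see \cite{Hat75}). So $\pi_1\Sigma'$ is abelian, and it is trivial by Step 2. Thus $\Sigma'$ is a homotopy $5$-sphere, and it is standard because $\Theta_5=0$.

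Suppose that $n\geq4$. By induction $K\cong\bS^{2n-3}$. Evaluating at a frame gives a homotopy fiber sequence
\[
\Diff_\partial(\bD^{2n-3})\to\Diff_+(K)\to\SO(2n-2).
\]
Since $\pi_1\SO(2n-2)=\bZ/2$, the loop $\omega\mapsto(v\mapsto\omega^{-2}v)$ is homotopic to a loop in $\Diff_\partial(\bD^{2n-3})$. So the diffeomorphism $\phi_2(v,\omega)=(\omega^{-2}v,\omega)$ of $K\times S^1$ is isotopic to one supported in a $(2n-2)$-disc. By Cerf's theorem (\cite{Cer70}), $\pi_0\Diff_\partial(\bD^{2n-2})\cong\Theta_{2n-1}$. The order of this group divides $x/2$, so $\phi=\phi_2^{x/2}$ is isotopic to the identity. Hence $\Sigma'$ is diffeomorphic to $\Sigma$, which is standard. This proves (a).

\smallskip
\emph{Step 4: the null-bordism.}
Let $W$ and $F$ be the null-bordisms of $\Sigma$ and $K$ given by induction. The formula for $\phi$ makes sense on $F\times\partial\bD^2$. So we can form the oriented $S^1$-manifold
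\[
P=\big(F^{(m)}\times\bD^2\big)\cup_\phi-\big(F\times\bD^2\big),
\]
which is an $F$-bundle over $\bS^2$. Glue $P$ to $W$ along $K\times\bD^2$, which lies in the boundary of the second piece, and round the corners equivariantly. By \eqref{twist}, the resulting manifold $W'$ has boundary $\Sigma'$.

Its fixed points are those of $W$, together with two points for each fixed point of $F$. If the latter has weights $(w_i)$, the first new point has weights $(mw_i)$ and $\mu$. The second has weights $(w_i)$ and $\mu$, with the orientation reversed. Hence $\lambda(W')$ is given by \eqref{rec}.

It remains to compute the signature for even $n\geq4$. Then $H_n(K)=H_{n-1}(K)=0$, because $n<2n-3$. This has two consequences. First, $H_n(W')$ is the orthogonal sum of $H_n(W)$ and $H_n(P)$. Second, the intersection pairing between $H_n(F)$ and $H_{n-2}(F)$ is perfect. In the Wang sequence
\[
H_n(F)\xrightarrow{\ \iota\ }H_n(P)\xrightarrow{\ \tau\ }H_{n-2}(F),
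\]
the map $\tau$ is intersection with a fiber, and $\iota(a)\cdot b=a\cdot\tau(b)$. So the orthogonal complement of the image of $\iota$ is $\ker\tau$, which is again the image of $\iota$. Therefore $\sign(P)=0$ and $\sign(W')=\sign(W)=0$.
\end{proof}

\section{Algebraic independence}

We now treat the $m_j$ as variables and put $R_k=\bQ[m_1^{\pm1},\dots,m_k^{\pm1}]$. By \eqref{rec},
\[
\lambda_n(m_1,\dots,m_k;u)=\sum_{i\geq0}x_i\,u^{2i-n}\qquad\text{with }x_i\in R_k.
\]

\begin{prop}\label{indep}
For every $n\geq2$ and $r\geq0$ there is a $k$ such that $x_0,\dots,x_r\in R_k$ are algebraically independent over $\bQ$.
\end{prop}

We treat the polar part and the regular part of $\lambda_n$ separately. Put $s_i=\sum_{j=1}^k(m_j^{-2i}-1)$, and write $[u^q]$ for the coefficient of $u^q$. In the expansions
\[
\coth t=\sum_{i\geq0}\alpha_it^{2i-1},\qquad\log(t\coth t)=\sum_{i\geq1}\beta_it^{2i},
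\]
we have $\alpha_i=2^{2i}B_{2i}/(2i)!$ and $\beta_i=(2^{2i}-2)\alpha_i/2i$, where $B_{2i}$ is the Bernoulli number. All of these coefficients are non-zero, and $\alpha_0=1$.

\begin{lem}\label{polar}
For $n\geq1$ we have $x_0=\mu^{1-n}$. For $0<2i<n$ we have
\[
x_i=\mu^{1-n+2i}\big(\beta_is_i+\text{a polynomial in }s_1,\dots,s_{i-1}\big).
\]
\end{lem}

\begin{proof}
Define
\[
f_n(\bfm;u)=\coth^n(\mu u)\prod_{j=1}^k\frac{\coth(\mu u/m_j)}{\coth(\mu u)}
=\mu\,(\mu u)^{-n}\exp\Big(\sum_{i\geq1}\beta_i(n+s_i)(\mu u)^{2i}\Big).
\]
Then $f_n(\bfm;u)=\coth(\mu u)f_{n-1}(\bfm;u)$ and $f_n(\bfm,m;u)=\coth(\mu u)f_{n-1}(\bfm;mu)$. So the $f_n$ also satisfy \eqref{rec}. The difference $\lambda_n-f_n$ vanishes for $k=0$ and is a power series for $n=0$. If $\epsilon(u)$ is a power series, then so is $\coth(\mu u)(\epsilon(mu)-\epsilon(u))$. By induction on $k$, the difference $\lambda_n-f_n$ is always a power series, and we can read off the polar part of $\lambda_n$ from $f_n$.
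\end{proof}

\begin{lem}\label{regular}
For every $n\geq2$ and $r\geq1$ there is a $k$ such that the elements
\[
\mu,\qquad s_1,\dots,s_r,\qquad [u^q]\lambda_n\quad(0\leq q\leq r,\ q\equiv n\bmod2)
\]
of $R_k$ are algebraically independent.
\end{lem}

\begin{proof}
We use induction on $n$, starting with $n=2$. It suffices to prove independence after specializing the variables. Take $k=6r+1$ and
\[
\bfm=\big(a_1,b_1,(a_1b_1)^{-1},\ \dots,\ a_{2r},b_{2r},(a_{2r}b_{2r})^{-1},\ m\big).
\]
The product of the entries returns to $1$ after each triple, and $\lambda_1=\coth u$ for every tuple. So by \eqref{rec}, a triple $(a,b,(ab)^{-1})$ adds to $\lambda_2$ the series
\[
\gamma(a,b)=\coth(au)\coth(bu)+\coth(abu)\big(\coth(u/ab)-\coth u\big)-\coth^2u.
\]
It adds $\psi_i(a,b)=a^{-2i}+b^{-2i}+(ab)^{2i}-3$ to $s_i$. Put $\gamma_i=[u^{2i-2}]\gamma$.

The Laurent polynomials $1,\psi_1,\dots,\psi_r,\gamma_1,\dots,\gamma_r$ are linearly independent. Indeed, the monomial $a^{-2i}$ occurs only in $\psi_i$, and the monomial $a^{2i-1}b^{-1}$ occurs only in $\gamma_i$, where it has coefficient $\alpha_i\neq0$.

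Let $\varphi=(\psi_1,\dots,\psi_r,\gamma_1,\dots,\gamma_r)\colon(\bC^\times)^2\to\bC^{2r}$. No non-trivial linear combination of its components is constant. So the vectors $\partial_a\varphi$ and $\partial_b\varphi$, taken at all points, span $\bC^{2r}$. Choose $2r$ of them that form a basis. At the corresponding tuple of points, the map
\[
\Phi=\sum_{j=1}^{2r}\varphi(a_j,b_j)
\]
has Jacobian of rank $2r$. Its components are therefore algebraically independent. In our specialization $\mu=m$, while the $s_i$ and the $[u^{2i-2}]\lambda_2$ for $1\leq i\leq r$ differ from the components of $\Phi$ by Laurent polynomials in $m$ alone. This proves the case $n=2$.

For $n\geq3$, choose $k$ that works for $n-1$ and $r+1$. Add one variable $m$, and regard elements of $R_{k+1}$ as Laurent polynomials in $m$ over $R_k$. Such elements are algebraically independent as soon as their terms of highest degree in $m$ are. To see this, weight each element by its degree in $m$ and take the part of highest weight in a relation.

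The new product is $m\mu$. The new $s_i$ is $s_i-1+m^{-2i}$, with highest term $s_i-1$. In \eqref{rec} only the summand $\coth(\mu u)\lambda_{n-1}(\bfm;mu)$ depends on $m$. Hence for $0\leq q\leq r$ with $q\equiv n \bmod 2$, the highest term of $[u^q]\lambda_n(\bfm,m;u)$ is
\[
m^{q+1}\mu^{-1}\,[u^{q+1}]\lambda_{n-1}(\bfm;u).
\]
By the choice of $k$, the elements $m$, $\mu$, $s_i$ and $[u^{q+1}]\lambda_{n-1}$ are algebraically independent. So these highest terms are algebraically independent as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
By Lemma \ref{polar}, the $x_i$ with $2i<n$ generate a field with the same algebraic closure as that generated by $\mu$ and the $s_i$ with $0<2i<n$. The remaining $x_i$ are the coefficients $[u^q]\lambda_n$ with $q\geq0$. Apply Lemma \ref{regular} with $2r+n$ in place of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
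We may assume that $\Xi$ is homogeneous, of degree $2D$, and write it as a polynomial in $e,\cL_1,\dots,\cL_r$. Take $n_0=n$, and take $k$ as in Proposition \ref{indep}. The element $x_0=\mu^{1-n}$ is a unit of $R_k$, and $1/x_0,x_1/x_0,\dots,x_r/x_0$ are algebraically independent. So
\[
\xi=\Xi(1/x_0,\,x_1/x_0,\,\dots,\,x_r/x_0)
\]
is a non-zero Laurent polynomial in $m_1,\dots,m_k$. Once $m_1,\dots,m_{j-1}$ are chosen, admissibility leaves infinitely many choices for $m_j$. Choosing the entries one after another, we find an admissible tuple $\bfm$ with $\xi(\bfm)\neq0$.

By Proposition \ref{spheres}, the corresponding manifold $\Sigma$ is the standard $(2n-1)$-sphere, with a smooth circle action without fixed points. By the same proposition and Lemma \ref{rho}, its classes satisfy $\cL/e=\sum_ix_i(\bfm)u^{2i-n}$. Since $\cL$ has constant term $1$, we get
\[
e=\frac{1}{x_0(\bfm)}\,u^n,\qquad\cL_i=\frac{x_i(\bfm)}{x_0(\bfm)}\,u^{2i}.
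\]
Therefore $\Xi$ evaluates to $\xi(\bfm)u^D\neq0$. This proves Theorem \ref{circle}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
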